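\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\A}{\mathbb A}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remintro}[thmintro]{Remark}

\title[Affine representability by generic gluing]{Affine representability for principal bundles:\\ a proof by generic gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asok, Hoyois and Wendt that, over an infinite field, Nisnevich locally trivial torsors under an isotropic reductive group on a smooth affine scheme are classified by $\aone$--homotopy classes of maps to the classifying space. The group theory is done over an algebraically closed field, and we return to the ground field using only the density of rational points in affine space.
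\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field, and let $[-,-]_{\aone}$ denote morphisms in the $\aone$--homotopy category of Morel and Voevodsky over $k$ \cite{MV}. Call a reductive $k$--group \emph{isotropic} if every almost $k$--simple factor of its derived group contains a copy of $\Gm$. The purpose of this paper is to give an elementary proof of the main result of Asok--Hoyois--Wendt \cite{AHW2}.

\begin{thmintro}[See Theorem~\ref{thm:main}]\label{intro:main}
Let $G$ be an isotropic reductive group over the infinite field $k$. There are bijections
\[
H^1_{\Nis}(X,G)\cong[X,BG]_{\aone},
\]
natural in the smooth affine $k$--scheme $X$.
\end{thmintro}

Their companion result on flag varieties follows as well (Theorem~\ref{thm:flags}).

A formal argument reduces Theorem~\ref{intro:main} to the $\aone$--invariance of $H^1_{\Nis}(-,G)$ on smooth affine schemes, and this is where the difficulty lies. In \cite{AHW2} and in its streamlined sequel \cite{AHW3}, invariance is deduced from Raghunathan's theorem on torsors over affine spaces \cite{Rag}, which is taken as an input. Other proofs, valid in greater generality, were given by Stavrova \cite{Sta} and \v Cesnavi\v cius \cite{Ces}; see also Liu \cite{Liu} for mixed characteristic.

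The most direct route we know, and the one closest to ours, passes through the Horrocks-type theorems of Panin--Stavrova \cite[Theorem 1.7]{PS} and \v Cesnavi\v cius--Fedorov \cite[Theorem 4.2]{CF}. Following \cite{PSV,FP}, one takes a torsor on the projective line over a local ring and reglues it at infinity by a product of unipotent elements, so that its closed fiber becomes trivial. To find this product, one passes to a simply connected group and applies two theorems over the residue field $\kappa$, where the group need not be split. These are the classification of torsors over $\pone_\kappa$ (see \cite{Gil02}, or \cite{BCS} for a recent proof), and the Kneser--Tits-type decomposition of $G(\kappa(\!(u)\!))$ in \cite[Fait 4.3, Lemme 4.5]{Gil09}.

Our observation is that it suffices to find the product over $\overline\kappa$. Products of unipotent elements of a given shape are parameterized by an affine space, and triviality of the reglued torsor is an open condition on the parameters. If one geometric point satisfies this condition, then so does a point with coordinates in $k$. Over $\overline\kappa$, the product is supplied by the fact that a split group is generated by a torus and its root groups. As a result we need neither Raghunathan's theorem nor the two theorems over $\kappa$. We also use no simply connected covers and no formal or henselian gluing.

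\begin{remintro}
We have not found this use of density in the literature. The surrounding steps (patching, rigidity, a power map, a presentation lemma and the formal reduction) are versions of known arguments, credited where they occur. We prove each of them, since the cases we need are short. The method requires $k$ to be infinite, as in \cite{AHW2}; it does not recover the later extension to finite fields \cite{AHW3}.
\end{remintro}

\subsubsection*{Organization and prerequisites}
Section~\ref{sec:formal} contains the formal reduction. It quotes two general facts, one on bisimplicial sets and one on the Nisnevich site, neither of which concerns torsors or $\aone$--invariance. Section~\ref{sec:invariance} proves homotopy invariance from textbook algebraic geometry and the basic structure theory of reductive groups \cite{Borel}. These two sections are independent, and Section~\ref{sec:applications} combines them.

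\subsubsection*{Notation}
Rings are $k$--algebras. Groups are smooth and affine over $k$, and reductive groups are connected. Torsors are right torsors for the \'etale topology; they are affine and of finite presentation over their base. If $E$ is a torsor over $A[t]$ and $r$ is an element of an $A$--algebra, $E(r)$ is the pullback of $E$ along $t\mapsto r$; we use the same notation for sections. We call $E$ \emph{extended} if $E\cong E(0)$ over $A[t]$.

\section{From homotopy invariance to representability}\label{sec:formal}

This section reduces Theorem~\ref{intro:main} to a statement about torsors. The argument is that of \cite{AHW1}, which builds on Schlichting \cite{Sch}, and we claim no novelty for it.

\subsection{Excision and the singular construction}

Let $\mathscr F$ be a simplicial presheaf on smooth $k$--schemes, and let $\Sing\mathscr F(X)$ be the diagonal of $\mathscr F(X\times\Delta^\bullet)$, where $\Delta^m\cong\A^m$ is the algebraic simplex. The presheaf $\Sing\mathscr F$ is $\aone$--invariant, and $\mathscr F\to\Sing\mathscr F$ is an $\aone$--weak equivalence \cite[\S2.3]{MV}.

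Say that $\mathscr F$ satisfies \emph{affine excision} if $\mathscr F(\emptyset)$ is contractible and
\[
\mathscr F(A)\longrightarrow\mathscr F(A_f)\times^h_{\mathscr F(B_f)}\mathscr F(B)
\]
is a weak equivalence for every \'etale map $A\to B$ of smooth $k$--algebras and every $f\in A$ with $A/f\cong B/f$. We use the following facts.

\begin{enumerate}
\item[(R)] Consider a square of bisimplicial sets that is homotopy Cartesian in each degree, with terminal corner $W_\bullet$. If the simplicial set $[m]\mapsto\pi_0W_m$ is constant, then the square of diagonals is homotopy Cartesian. (See \cite[Lemma 4.2.1]{AHW1}, or apply \cite[Theorem B.4]{BF} to each component.)
\item[(D)] If $\mathscr F$ satisfies affine excision, then its Zariski localization $R_{\Zar}\mathscr F$ is Nisnevich-local, and $\mathscr F\to R_{\Zar}\mathscr F$ is a weak equivalence on affine schemes \cite[Theorem 3.3.4]{AHW1}.
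\end{enumerate}

\begin{lem}\label{lem:naive}
If $\Sing\mathscr F$ satisfies affine excision, then $\pi_0\Sing\mathscr F(X)\to[X,\mathscr F]_{\aone}$ is bijective for every smooth affine $X$.
\end{lem}

\begin{proof}
By (D), $\mathscr L=R_{\Zar}\Sing\mathscr F$ is Nisnevich-local and agrees with $\Sing\mathscr F$ on affines. Thus $\mathscr L\to\mathscr L(-\times\aone)$ is a weak equivalence on affines, and hence everywhere by Zariski descent. Since $\mathscr F\to\mathscr L$ is an $\aone$--weak equivalence, we get $[X,\mathscr F]_{\aone}=\pi_0\mathscr L(X)=\pi_0\Sing\mathscr F(X)$.
\end{proof}

\subsection{Classifying spaces}

For a group $H$, let $\mathscr B_H$ be the nerve of the (strictified) stack of Nisnevich locally trivial $H$--torsors. It is Nisnevich-local, $\pi_0\mathscr B_H=H^1_{\Nis}(-,H)$, and the map $BH\to\mathscr B_H$ given by the trivial torsor is a Nisnevich-local equivalence.

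\begin{prop}\label{prop:formal}
Suppose $H^1_{\Nis}(-,H)$ is $\aone$--invariant on smooth affine $k$--schemes. Then $\Sing\mathscr B_H$ satisfies affine excision, and the natural map $H^1_{\Nis}(X,H)\to[X,BH]_{\aone}$ is bijective for smooth affine $X$.
\end{prop}

\begin{proof}
For affine $X$, the simplicial set $\pi_0\mathscr B_H(X\times\Delta^\bullet)$ is constant by hypothesis. In particular $\pi_0\Sing\mathscr B_H(X)=H^1_{\Nis}(X,H)$. Each $\mathscr B_H(-\times\Delta^m)$ satisfies affine excision by descent for torsors, so $\Sing\mathscr B_H$ does too by (R). Now apply Lemma~\ref{lem:naive}.
\end{proof}

\section{Homotopy invariance by generic gluing}\label{sec:invariance}

In this section we verify the hypothesis of Proposition~\ref{prop:formal} for isotropic reductive groups. Section~\ref{ss:general} contains two lemmas valid for any group, and Section~\ref{ss:closed} contains the group theory. The central step is Theorem~\ref{thm:horrocks}, from which homotopy invariance is deduced in Section~\ref{ss:smooth}.

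\subsection{Patching and rigidity}\label{ss:general}

The first lemma is Quillen's patching theorem \cite{Qui} for torsors. We adapt Vaserstein's argument for unimodular rows (see \cite[Chapter III]{Lam}).

\begin{lem}\label{lem:patching}
Let $A$ be a domain and $E$ a $G$--torsor over $A[t]$. If $\Spec A$ is covered by open sets $\Spec A_a$ such that $E$ is extended over $A_a[t]$, then $E$ is extended.
\end{lem}

\begin{proof}
Let $I$ be the set of $a\in A$ such that $E(t+as)\cong E(t)$ over $A[t,s]$. The substitutions $s\mapsto bs$ and $t\mapsto t+bs$ show that $I$ is an ideal. It suffices to show that $1\in I$, for then setting $t=0$ gives $E(s)\cong E(0)$.

Suppose $a\ne0$ and $\alpha\colon E\to E(0)$ is an isomorphism over $A_a[t]$. Let $M=\operatorname{Isom}(E(t),E(t+s))$, an affine scheme of finite type over $A[t,s]$. The isomorphism $\alpha(t+s)^{-1}\alpha(t)$ is a homomorphism of $A[t,s]$--algebras
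\[
\theta\colon\OO(M)\longrightarrow A_a[t,s].
\]
At $s=0$ this isomorphism is the identity, which is defined over $A[t]$. Hence $\theta$ takes values in $A[t]+sA_a[t,s]$. For large $N$, the substitution $s\mapsto a^Ns$ clears the denominators in the images of a finite set of generators of $\OO(M)$. The resulting homomorphism $\OO(M)\to A[t,s]$ is an isomorphism $E(t)\cong E(t+a^Ns)$. Thus $a^N\in I$, and the hypothesis gives $I=A$.
\end{proof}

The second lemma is the familiar rigidity of the trivial torsor on $\pone$; compare \cite[Proposition 9.6]{PSV}.

\begin{lem}\label{lem:rigidity}
Let $V$ be a Noetherian $k$--scheme and $\mathscr E$ a $G$--torsor over $\pone_V$. Suppose $\mathscr E$ is trivial on a geometric fiber above $v\in V$. Then $v$ has an open neighborhood $V'$ such that $\mathscr E|_{\pone_{V'}}$ is pulled back from $V'$.
\end{lem}

\begin{proof}
We shrink $V$ around $v$ freely. By properness, any open set containing $\pone_v$ may then be assumed to be all of $\pone_V$.

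Choose an embedding $G\subset GL_r$. The vector bundle associated with $\mathscr E$ is trivial on the geometric fiber, hence on $\pone_v$. Since $H^1(\pone_v,\OO)=0$, cohomology and base change lifts a basis on $\pone_v$ to sections over $\pone_V$, and after shrinking these form a basis. Therefore $\mathscr E$ is the pullback of $GL_r\to GL_r/G$ along a morphism $\psi\colon\pone_V\to GL_r/G$.

On the geometric fiber $\mathscr E$ has a section, so there $\psi$ lifts to the affine scheme $GL_r$ and is constant. Shrinking again, we may assume that $\psi$ lands in an affine open subset of $GL_r/G$. Then $\psi$ factors through $V$.
\end{proof}

\subsection{Semisimple groups over an algebraically closed field}\label{ss:closed}

Let $G$ be an isotropic semisimple $k$--group. Choose a nontrivial cocharacter of each almost $k$--simple factor, and let $\mu\colon\Gm\to G$ be their product. The Galois group permutes the geometric simple factors of each almost $k$--simple factor transitively and fixes $\mu$. Hence $\mu$ acts nontrivially by conjugation on every geometric simple factor. This is our only use of isotropy.

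Let $U^+$ and $U^-$ be the unipotent radicals of the opposite parabolic subgroups defined by $\mu$. They are normalized by the centralizer $L$ of $\mu$. They are split unipotent groups \cite[Proposition 2.1.10]{CGP}, so \emph{as $k$--schemes they are affine spaces}. Finally, fix an integer $n\ge2$ that annihilates the quotient of the cocharacter lattice of $G_{\bar k}$ by the coroot lattice; this quotient is finite because $G$ is semisimple.

\begin{lem}\label{lem:closed}
Let $\Omega\supset k$ be an algebraically closed field. Put $F=\Omega(t)$, let $\OO_\infty\subset F$ be the local ring at $t=\infty$, and let $\Gamma\subset G(F)$ be the subgroup generated by $U^+(F)$ and $U^-(F)$.
\begin{enumerate}
\item[(i)] Every generically trivial $G$--torsor over $\Omega[t]$ is trivial.
\item[(ii)] If $\gamma\in G(F)$ and $\varphi\in\Omega[t]$ has degree $n$, then $\gamma(\varphi)\in G(\OO_\infty)\cdot\Gamma$.
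\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $E$ be the torsor and $B\subset G_\Omega$ a Borel subgroup. A generic section of $E$ gives one of $E/B$, which extends over $\aone_\Omega$ by properness. So $E$ reduces to $B$. The group $B$ is an iterated extension of copies of $\Gm$ and $\mathbf G_a$, and these have no nontrivial torsors over $\Omega[t]$.

(ii) Choose a maximal torus $T\subset G_\Omega$ containing the image of $\mu$. By the Bruhat decomposition, $G(F)$ is generated by $T(F)$ and the root groups $U_\alpha(F)$. Each of these lies in $L(F)$, $U^+(F)$ or $U^-(F)$, so $\Gamma$ is normal in $G(F)$.

The Weyl group orbit of a root $\alpha$ spans the same vector space as the irreducible component containing $\alpha$. It therefore contains a root $\beta$ with $\langle\beta,\mu\rangle\neq0$. Then $U_\beta(F)\subset\Gamma$, and $U_\alpha(F)\subset\Gamma$ by normality. It follows that $G(F)=T(F)\Gamma$. Since $SL_2(F)$ is generated by elementary matrices, it also follows that $\Gamma$ contains $\alpha^\vee(F^\times)$ for every coroot $\alpha^\vee$.

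As $F^\times=\OO_\infty^\times\cdot t^{\mathbb Z}$, we can write $\gamma=b\,\lambda(t)\,e$ with $b\in T(\OO_\infty)$, $\lambda$ a cocharacter of $T$, and $e\in\Gamma$. The substitution $t\mapsto\varphi$ preserves $\OO_\infty$ and $\Gamma$, and
\[
\gamma(\varphi)=\bigl(b(\varphi)\,\lambda(\varphi/t^n)\bigr)\cdot\bigl(\lambda(t)^n\,e(\varphi)\bigr).
\]
The first factor lies in $T(\OO_\infty)$. The second lies in $\Gamma$, because $n\lambda$ is in the coroot lattice.
\end{proof}

\subsection{A Horrocks theorem}

The next proof contains the density argument. The use of a degree $n$ map to remove the obstruction coming from the fundamental group is due to Fedorov \cite{Fed}. Treating the coordinate as an extra parameter is a device of Gabber (see the proof of \cite[Corollary 2.2]{Ces}). A single substitution will do both jobs.

\begin{thm}\label{thm:horrocks}
Let $G$ be an isotropic semisimple $k$--group, $A$ a Noetherian domain, and $E$ a $G$--torsor over $A[t]$. If $E$ has a section $\tau$ over $A[t]_f$ for some monic $f\in A[t]$, then $E$ is extended. In particular, $E$ is trivial over $A_{f(c)}[t]$ for every $c\in k$.
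\end{thm}

\begin{proof}
The last assertion follows from the first, which gives $E\cong E(c)$. Put
\[
R=A[x],\qquad\varphi=t^n+(x-1)t\in R[t].
\]
The torsor $E(\varphi)$ over $R[t]$ restricts to $E(0)$ at $t=0$ and to $E(x)$ at $t=1$. It therefore suffices to show that $E(\varphi)$ is extended from $R$. By Lemma~\ref{lem:patching}, we need only do so near a given maximal ideal $\mathfrak m\subset R$. Let $\Omega$ be an algebraic closure of $\kappa=R/\mathfrak m$, and denote base change to $\Omega$ by a bar.

\smallskip
\emph{Step 1: a good gluing over $\Omega$.} Since $\bar f\ne0$, Lemma~\ref{lem:closed}(i) gives a section $\sigma$ of $\bar E$ over $\Omega[t]$. Write $\bar\tau=\sigma\gamma$ with $\gamma\in G(\Omega(t))$. By Lemma~\ref{lem:closed}(ii), there are $e\in\Gamma$ and $b\in G(\OO_\infty)$ with $\gamma(\bar\varphi)e=b$, that is,
\begin{equation}\label{eq:good}
\bar\tau(\bar\varphi)\,e=\sigma(\bar\varphi)\,b.
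\end{equation}

\smallskip
\emph{Step 2: an affine space of gluings over $R$.} The element $e$ is a finite product of points of $U^+$ and $U^-$. Since these groups are affine spaces over $k$, multiplication gives a $k$--morphism $w\colon\A^m\to G$ such that $e=w(r_1,\dots,r_m)$ for some $r_i\in\Omega(t)$.

Every nonzero polynomial over $\Omega$ divides a monic polynomial over $\kappa$, and the latter lifts to a monic polynomial over $R$. Hence there is a monic $h\in R[t]$, divisible by the monic polynomial $f(\varphi)$, such that all the $\bar hr_i$ are polynomials. Let $N$ bound their degrees. Let $V$ be the affine space over $R$ with coordinates $z_{ij}$, for $1\le i\le m$ and $0\le j\le N$, and put
\[
g=w\Bigl(\frac{\sum_jz_{1j}t^j}{h},\dots,\frac{\sum_jz_{mj}t^j}{h}\Bigr)\in G\bigl(\OO(V)[t]_h\bigr).
\]
The coefficients of the $\bar hr_i$ define a point $v\in V(\Omega)$ above $\mathfrak m$ at which $g$ specializes to $e$.

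As $h$ is monic, $\{h=0\}\subset\aone_V$ is closed in $\pone_V$. Glue the pullback of $E(\varphi)$ to $\aone_V$ with the trivial torsor on $\pone_V\setminus\{h=0\}$, identifying $\tau(\varphi)g$ with the unit section on the overlap. This gives a torsor $\mathscr E$ over $\pone_V$.

\smallskip
\emph{Step 3: a good gluing with coordinates in $k$.} On the fiber of $\mathscr E$ at $v$, equation \eqref{eq:good} says that $\sigma(\bar\varphi)$ is the unit section multiplied by $b^{-1}$. Since $b$ is regular at infinity, $\sigma(\bar\varphi)$ extends to a section over $\pone_\Omega$. By Lemma~\ref{lem:rigidity}, there is an open set $V'\subset V$ containing the image of $v$ such that $\mathscr E|_{\pone_{V'}}$ is pulled back from $V'$.

Now $V'\cap V_\kappa$ is a nonempty open subset of an affine space over $\kappa$. Because $k$ is infinite, it contains a point with coordinates in $k$. These coordinates define a section $\Spec R\to V$, which maps some neighborhood $\Spec R_a$ of $\mathfrak m$ into $V'$. Pulling $\mathscr E$ back along this section and restricting to the affine line, we find that $E(\varphi)$ is extended over $R_a[t]$.
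\end{proof}

\subsection{Smooth affine schemes}\label{ss:smooth}

To pass to smooth schemes we need a form of the presentation lemma of Ojanguren and Gabber; see \cite[\S1]{CTO} and \cite[Theorem 3.1.1]{CHK}. We prove it by two linear projections, in the manner of \cite{CTO}.

\begin{lem}\label{lem:presentation}
Let $X$ be a smooth connected affine $k$--scheme of dimension $d$, let $Z\subsetneq X$ be a closed subscheme, and let $p\in Z$ be a closed point. There exist an open neighborhood $X'$ of $p$, an affine open $S\subset\A^{d-1}$, an \'etale map $\rho\colon X'\to\aone_S$, and a closed subscheme $Y\subset\aone_S$ finite over $S$, such that $\rho^{-1}(Y)=Z\cap X'$ and $\rho^{-1}(Y)\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
By Noether normalization, a general linear map $\A^N\to\A^m$ is finite on a given closed subset of dimension at most $m$. Moreover:
\begin{itemize}
\item[$(*)$] if $W\subset\A^N$ is closed of dimension less than $m$ and $y\in\A^N(\bar k)$, a general linear map to $\A^m$ identifies no point of $W(\bar k)\setminus\{y\}$ with $y$.
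\end{itemize}
Indeed, the lines joining $y$ to points of $W$ lie in a closed cone of dimension at most $m$, and a map that is finite on this cone contracts none of them. Since $k$ is infinite, general linear maps can be chosen over $k$.

Shrink $X$ so that every irreducible component of $Z$ contains $p$. Embed $X$ in $\A^N$ and choose $\bar p\in X(\bar k)$ above $p$. A general linear map $\rho\colon X\to\A^d$ is \'etale at $p$, is finite on $Z$, and satisfies $(*)$ for $(Z,\bar p)$. The geometric fiber of $Z$ over $\rho(\bar p)$ is then the single reduced point $\bar p$. By finiteness and Nakayama's lemma, $q=\rho(p)$ has an open neighborhood $O$ such that $Z\cap\rho^{-1}(O)\to O$ is a closed immersion and $\rho$ is \'etale along $Z\cap\rho^{-1}(O)$.

Let $Y_0\subset\A^d$ be the scheme-theoretic image of $Z$, and put $W=Y_0\setminus O$. Every component of $Y_0$ contains $q$, so $\dim W<d-1$. Choose a linear surjection $\pi\colon\A^d\to\A^{d-1}$ that is finite on $Y_0$ and satisfies $(*)$ for $(W,\rho(\bar p))$. Then $\pi(W)$ is closed and misses $\pi(q)$. Let $S$ be an affine neighborhood of $\pi(q)$ disjoint from $\pi(W)$. Identify $\pi^{-1}(S)$ with $\aone_S$, and put $Y=Y_0\cap\aone_S$, so that $Y\subset O$.

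Let $X_1$ be the \'etale locus of $\rho$ in $\rho^{-1}(\aone_S)$. Then $Z\cap X_1\to Y$ is an isomorphism. Its inverse is a section of the \'etale map $\rho^{-1}(Y)\cap X_1\to Y$, so $Z\cap X_1$ is an open subscheme of $\rho^{-1}(Y)\cap X_1$. Removing the rest of $\rho^{-1}(Y)$ from $X_1$ gives $X'$.
\end{proof}

\begin{thm}\label{thm:invariance}
Let $G$ be an isotropic reductive $k$--group and $X=\Spec A$ a smooth affine $k$--scheme. Every generically trivial $G$--torsor over $A[t]$ is extended. Consequently, the pullback map
\[
H^1_{\Nis}(X,G)\longrightarrow H^1_{\Nis}(X\times\aone,G)
\]
is bijective.
\end{thm}

\begin{proof}
The pullback map is injective because of the zero section. Nisnevich locally trivial torsors are generically trivial, so surjectivity follows from the first assertion. To prove that assertion, we may assume $X$ is connected. Let $E$ be a generically trivial torsor over $A[t]$.

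\smallskip
\emph{The semisimple case.} We show that every closed point $p\in X$ has a neighborhood over whose product with $\aone$ the torsor $E$ is trivial. Lemma~\ref{lem:patching} then applies.

Let $K=k(X)$. The torsor $E$ is trivial over $K[t]_f$ for some monic $f$. By Theorem~\ref{thm:horrocks}, with $c\in k$ chosen so that $f(c)\neq0$, it is trivial over $K[t]$. Hence $E$ has a section over $(X\setminus Z)\times\aone$ for some closed $Z\subsetneq X$. We may assume $p\in Z$.

Take $X'$, $S$, $\rho$ and $Y$ as in Lemma~\ref{lem:presentation}, and let $u$ be the coordinate on $\aone_S$. The maps $X'\to\aone_S$ and $\aone_S\setminus Y\to\aone_S$ form an elementary Nisnevich square, as do their products with $\aone$. By descent, the section just found glues $E|_{X'\times\aone}$ to the trivial torsor on $(\aone_S\setminus Y)\times\aone$. We obtain a torsor $E'$ over $\OO(S)[t][u]$ that pulls back to $E$ on $X'\times\aone$.

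Since $Y$ is finite over $S$, some monic $h\in\OO(S)[u]$ vanishes on $Y$, and $E'$ is trivial where $h$ is invertible. Choose $c\in k$ such that $h(c)\in\OO(S)$ does not vanish at the image of $p$. Theorem~\ref{thm:horrocks}, applied to the ring $\OO(S)[t]$ and the variable $u$, shows that $E'$ is trivial over $\OO(S)_{h(c)}[t][u]$. So $E$ is trivial over $X'_{h(c)}\times\aone$, as required.

\smallskip
\emph{The reductive case.} Let $C$ be the maximal central torus of $G$. The group $G/C$ is semisimple and isotropic. By the previous case and Lemma~\ref{lem:patching}, we may assume that the $G/C$--torsor $E/C$ has a section. Its preimage in $E$ is a $C$--torsor $D$ inducing $E$, and it remains to see that $D$ is extended. This is well known \cite[Lemma 2.4]{CTS}, and the proof is as follows.

Let $k'/k$ be a finite Galois extension splitting $C$, and put $A'=A\otimes_kk'$. Since $A'$ is regular, $\operatorname{Pic}A'[t]=\operatorname{Pic}A'$. So there is an isomorphism $D(0)\to D$ over $A'[t]$, which we normalize to be the identity at $t=0$. It is then unique, because $A'[t]^\times=A'^\times$. It is therefore Galois invariant and descends to $A[t]$.
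\end{proof}

\section{Representability theorems}\label{sec:applications}

We now combine the two preceding sections, first for torsors and then for flag varieties.

\subsection{Principal bundles}

\begin{thm}\label{thm:main}
Let $G$ be an isotropic reductive group over the infinite field $k$. The natural map $H^1_{\Nis}(X,G)\to[X,BG]_{\aone}$ is bijective for every smooth affine $k$--scheme $X$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:invariance} verifies the hypothesis of Proposition~\ref{prop:formal}.
\end{proof}

\subsection{Flag varieties}

\begin{thm}\label{thm:flags}
Let $G$ be as in Theorem~\ref{thm:main}, and let $P\subset G$ be a parabolic $k$--subgroup with an isotropic Levi factor $L$. The natural map $\pi_0\Sing(G/P)(X)\to[X,G/P]_{\aone}$ is bijective for every smooth affine $k$--scheme $X$.
\end{thm}

\begin{proof}
Over an affine scheme, $P$--torsors and $L$--torsors have the same isomorphism classes \cite[Expos\'e XXVI, Corollaire 2.3]{SGA3}. Applying this also to the members of an affine Nisnevich cover, we get $H^1_{\Nis}(-,P)=H^1_{\Nis}(-,L)$ on affines. By Theorem~\ref{thm:invariance} and Proposition~\ref{prop:formal}, both $\Sing\mathscr B_P$ and $\Sing\mathscr B_G$ satisfy affine excision.

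The map $G\to G/P$ has a section over the open cell. The $G(k)$--translates of this cell cover $G/P$, since $G(k)$ is dense in $G$ \cite[Corollary 18.3]{Borel}. So every reduction of the trivial $G$--torsor to $P$ is Zariski locally trivial, and $G/P$ is the homotopy fiber of $\mathscr B_P\to\mathscr B_G$. By (R), on affine schemes $\Sing(G/P)$ is the homotopy fiber of $\Sing\mathscr B_P\to\Sing\mathscr B_G$. It therefore satisfies affine excision, and Lemma~\ref{lem:naive} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW1} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\aone$--homotopy theory I: vector bundles}, Duke Math. J. 166 (2017), 1923--1953.

\bibitem{AHW2} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\aone$--homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018), 1181--1225.

\bibitem{AHW3} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\aone$--homotopy theory III: finite fields and complements}, arXiv:1807.03365.

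\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BF} A. K. Bousfield, E. M. Friedlander, \emph{Homotopy theory of $\Gamma$--spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem{BCS} A. Bouthier, K. \v Cesnavi\v cius, F. Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem{Ces} K. \v Cesnavi\v cius, \emph{Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem{CF} K. \v Cesnavi\v cius, R. Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, arXiv:2311.08660.

\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES 75 (1992), 97--122.

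\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987), 148--205.

\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem{Fed} R. Fedorov, \emph{On the Grothendieck--Serre conjecture about principal bundles and its generalizations}, Algebra Number Theory 16 (2022), 447--465.

\bibitem{FP} R. Fedorov, I. Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES 122 (2015), 169--193.

\bibitem{Gil02} P. Gille, \emph{Torseurs sur la droite affine}, Transform. Groups 7 (2002), 231--245.

\bibitem{Gil09} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, Ast\'erisque 326 (2009), 39--81.

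\bibitem{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{Liu} F. Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\aone$--homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{PS} I. Panin, A. Stavrova, \emph{On the Gille theorem for the relative projective line}, arXiv:2305.16627.

\bibitem{PSV} I. Panin, A. Stavrova, N. Vavilov, \emph{On Grothendieck--Serre's conjecture concerning principal $G$--bundles over reductive group schemes: I}, Compos. Math. 151 (2015), 535--567.

\bibitem{Qui} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

\bibitem{Rag} M. S. Raghunathan, \emph{Principal bundles on affine space and bundles on the projective line}, Math. Ann. 285 (1989), 309--332.

\bibitem{Sch} M. Schlichting, \emph{Euler class groups and the homology of elementary and general linear groups}, Adv. Math. 320 (2017), 1--81.

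\bibitem{Sta} A. Stavrova, \emph{Isotropic reductive groups over discrete Hodge algebras}, arXiv:1712.04907.

\end{thebibliography}

\end{document}
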